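\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{def_LI}{Definable locally indicable Theorem}
\newtheorem*{PL_dist}{PL distortion Theorem~\ref{theorem:distortion}}
\newtheorem*{def_CO}{Definable circularly orderable Theorem~\ref{theorem:CO}}
\newtheorem*{lip_NO}{Lipschitz non-orderable Theorem~\ref{theorem:lip}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cR{\mathcal R}
\def\cC{\mathcal C}
\def\hG{\widehat G}
\def\PL{\textnormal{PL}}
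\def\Def{\textnormal{Def}}
\def\Homeo{\textnormal{Homeo}}
\def\Diff{\textnormal{Diff}}
\def\fix{\textnormal{fix}}
\def\Id{\textnormal{Id}}

\begin{document}

\title{Groups of definable and Lipschitz homeomorphisms of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Rolfsen proved that the orientation-preserving PL homeomorphisms of a connected
manifold which fix a submanifold of codimension 1 (resp.\ 2) form a locally indicable
(resp.\ circularly orderable) group. We extend both theorems to homeomorphisms definable in
an arbitrary o-minimal structure, and we determine exactly which expansions of the real field
give locally indicable groups. In contrast, for $n\ge 2$ the group of bi-Lipschitz
homeomorphisms of the $n$-cube fixing the boundary is neither left nor circularly orderable;
this strengthens a theorem of Hyde. We also find exponentially distorted PL homeomorphisms of
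the $n$-cube for every $n\ge 2$, answering a question of Calegari and Rolfsen.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the group of homeomorphisms of a manifold that fix a given
hypersurface pointwise, and the way its algebra depends on the class of homeomorphisms allowed.
The basic example is the cube $I^n=[-1,1]^n$, fixed along $\partial I^n$.

Calegari and Rolfsen \cite{CR} proved that for orientation-preserving PL homeomorphisms, or
$C^1$ diffeomorphisms, this group is locally indicable and therefore left orderable. Both
proofs start from the linear part of the action at a well-chosen fixed point. They asked whether
$\Homeo(I^2,\partial I^2)$ is left orderable too. Hyde \cite{Hyde} showed that it is not, and
Triestino \cite{Triestino} extended the argument to actions on the circle.
Between these results lie many natural classes of maps, such as the semialgebraic, subanalytic
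and bi-Lipschitz homeomorphisms. We show that the finiteness properties of the first two classes
are enough for local indicability, although their members need not have linear parts, and that
bounds on derivatives are not enough even for orderability.

\subsection{Statement of results}

In \S~\ref{section:background} we collect the facts we need about ordered groups and definable sets.

In \S~\ref{section:definable} we fix an expansion $\cR$ of the real field, and study the group
$\Def_+(M,K)$ of orientation-preserving, locally definable homeomorphisms of a manifold $M$ that
fix a subset $K$ pointwise. Call $\cR$ \emph{tame} if every definable open subset of $\R$ has
finitely many components. Every o-minimal structure is tame. Our main result combines
Theorems~\ref{theorem:LI} and \ref{theorem:converse}:

\begin{def_LI}
Let $M$ be a connected oriented $\cR$-manifold of dimension $n\ge 1$, and let $K$ be a proper
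closed subset containing an $(n-1)$-cell. Then $\Def_+(M,K)$ is locally indicable if and only
if $\cR$ is tame.
\end{def_LI}

PL maps are locally definable in every structure, so this contains the PL theorem
\cite[Thm.~3.3.1]{CR}. It applies as well to semialgebraic and subanalytic homeomorphisms, and
to those defined using the exponential function. No differentiability along $K$ is assumed, and
there is no growth condition on $\cR$. The main step is to construct a coordinate normal to the
fixed set, usually not itself definable, in which either the argument of the Thurston stability
theorem \cite{Thurston} or H\"older's theorem produces a homomorphism to $\R$.

The section ends with a discussion of distortion. Calegari and Rolfsen showed that distortion in
$\PL(I^n,\partial I^n)$ is at most exponential, and asked whether it occurs at all
\cite[Cor.~3.7.6, Question~3.7.12]{CR}. Their bound implies that some groups of semialgebraic
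homeomorphisms embed in no $\PL(I^n,\partial I^n)$. It also turns out to be sharp:

\begin{PL_dist}
For every $n\ge 2$ the group $\PL(I^n,\partial I^n)$ contains a copy of the affine group
$\R\rtimes\R^+$. In particular it contains an exponentially distorted element of infinite order.
\end{PL_dist}

In \S~\ref{section:circular} we turn to fixed sets of codimension 2, and extend \cite[Thm.~6.2.3]{CR}:

\begin{def_CO}
Let $\cR$ be tame, let $M$ be a connected oriented $\cR$-manifold of dimension $n\ge 2$, and let
$K$ contain an $(n-2)$-cell. Then $\Def_+(M,K)$ is circularly orderable.
\end{def_CO}

In \S~\ref{section:lipschitz} we consider bi-Lipschitz homeomorphisms. On the cube these include
both classes treated in \cite{CR}, so one might hope for a common generalization. There is none:

\begin{lip_NO}
For every $n\ge 2$ the group of bi-Lipschitz homeomorphisms of $I^n$ fixing $\partial I^n$
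pointwise is neither left orderable nor circularly orderable.
\end{lip_NO}

Hyde's examples are periodic maps of the Euclidean plane, carried to the disk by a radial
compactification which destroys the Lipschitz property. We use hyperbolic space instead, and
this calls for a different argument. We prove that for \emph{every} closed manifold of dimension
at least 2, the PL homeomorphisms (or diffeomorphisms) isotopic to the identity form a group
which is not circularly orderable (Theorem~\ref{theorem:closed}). So on no such manifold can the
fixed set be omitted from the theorems above. The nearest result we know is the theorem of Chen
and Mann \cite{CM} that these diffeomorphism groups do not act on the line or the circle. For
uncountable groups that does not decide orderability: their theorem also covers the left
orderable group $\Diff^\infty_c(\R^n)$.

\section{Ordered groups and definable sets}\label{section:background}

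Nothing in this section is new. For ordered groups see \cite[Ch.~2]{Calegari} and \cite{DNR};
for o-minimal structures see \cite{vdD} and \cite{vdDM}.

\subsection{Ordered groups}

A group is \emph{left orderable} (LO) or \emph{circularly orderable} (CO) if it carries a total
or circular order invariant under left multiplication. It is \emph{locally indicable} if each of
its nontrivial finitely generated subgroups surjects onto $\Z$. To obtain such a surjection it
is enough to find a nonzero homomorphism to some $\R^k$. We write $[g,h]=ghg^{-1}h^{-1}$.

\begin{lemma}\label{lemma:orders}\leavevmode
\begin{enumerate}
\item Locally indicable groups are LO \cite{BH}, and LO groups are CO.
\item A group is CO if all its finitely generated subgroups are.
\item A group that acts on a circularly ordered set, preserving the order, is CO if the
stabilizer of some point is LO.
\item Every CO group has a central extension which is LO.
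\end{enumerate}
\end{lemma}

\begin{lemma}[H\"older]\label{lemma:holder}
Let $H$ be a group with a total order invariant on both sides, and let $\gamma>1$. The elements
lying between two powers of $\gamma$ form a subgroup $C$. There is a homomorphism
$\tau:C\to\R$ with $\tau(\gamma)=1$ which vanishes on every convex subgroup of $H$ not
containing $\gamma$.
\end{lemma}

\begin{lemma}[Translation number]\label{lemma:translation}
Let a group $G$ act on a totally ordered set, preserving the order, and let $z$ be an order
automorphism commuting with $G$. Suppose the sequence $(z^jx)_{j\in\Z}$ is increasing and
unbounded in both directions. Then
$$\tau(g)=\lim_{m\to\infty}\frac1m\max\{j : z^jx\le g^mx\}$$
is conjugation invariant and additive on commuting pairs, and $|\tau(gh)-\tau(g)-\tau(h)|$ is
bounded on $G\times G$. If $\tau(g)=0$ then $z^{-1}x\le gx\le zx$.
\end{lemma}

\subsection{Definable sets}

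A \emph{structure} $\cR$, or expansion of the real field, is a family of subsets of the spaces
$\R^k$ which contains the semialgebraic sets and is closed under Boolean operations, products
and coordinate projections. Its members are called \emph{definable}, and so are maps with
definable graphs. The structure is \emph{o-minimal} if every definable subset of $\R$ is a
finite union of points and intervals. Examples are the semialgebraic sets, the globally
subanalytic sets, and the structure generated by the latter together with $\exp$.

For o-minimal $\cR$ we use the following standard facts. A definable function of one variable is
piecewise constant or strictly monotone. Finitely many definable sets and functions admit a
common decomposition into finitely many cells, on each of which the functions are $C^1$.
Dimension is preserved by definable bijections, and $\dim(\overline X- X)<\dim X$ for nonempty
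definable $X$.

\begin{theorem}[Miller--Speissegger \cite{MS}]\label{theorem:MS}
If $\cR$ is tame, the structure generated by its definable open sets is o-minimal.
\end{theorem}

\section{Definable group actions}\label{section:definable}

\subsection{Definitions}

A \emph{box} in $\R^d$ is a product of $d$ compact intervals of positive length. A continuous
map on an open subset of a Euclidean space or half-space is \emph{locally definable} if its
restriction to every box in its domain is definable. This class is closed under composition,
and under inversion of homeomorphisms. An \emph{$\cR$-manifold} is a topological manifold,
possibly with boundary, with an atlas whose transition maps are locally definable. For example,
a PL manifold is an $\cR$-manifold for every $\cR$.

\begin{notation}
If $M$ is an oriented $\cR$-manifold and $K\subset M$, then $\Def_+(M,K)$ is the group of
orientation-preserving homeomorphisms of $M$ that are locally definable in charts and fix every
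point of $K$. We say that $K$ \emph{contains a $k$-cell} if, in some chart, it contains the
image of a continuous definable injection of $I^k$. The common fixed set of a group $G$ is
written $\fix(G)$.
\end{notation}

\begin{convention}\label{convention}
In \S~\ref{subsection:LI} and \S~\ref{section:circular} we assume in all proofs that $\cR$ is
o-minimal and that $M$ has no boundary. This loses nothing. A continuous map on a box has closed
graph, so a tame structure may be replaced by the o-minimal one of Theorem~\ref{theorem:MS}.
And if $\partial M$ is nonempty, the group acts faithfully on the double of $M$.
\end{convention}

\subsection{Local indicability}\label{subsection:LI}

This subsection is devoted to the following theorem.

\begin{theorem}[Locally indicable]\label{theorem:LI}
Let $\cR$ be tame, let $M$ be a connected oriented $\cR$-manifold of dimension $n$, and let $K$
contain an $(n-1)$-cell. Then $\Def_+(M,K)$ is locally indicable.
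\end{theorem}

As in \cite{CR}, we examine a finitely generated subgroup near a generic point of the frontier
of its fixed set. In coordinates where this frontier is $t=0$, we must allow maps like
$(x,t)\mapsto(x+1/|\log t|,\;t^{2+x})$, which have no linear part there.

We need two lemmas on functions of $(x,t)\in B\times(0,\epsilon)$, where $B\subset\R^d$ is a box.
To \emph{shrink} is to replace $B$ by a box inside it and $\epsilon$ by a smaller positive
number. The conclusions of the lemmas survive shrinking, so they can be applied finitely many
times in succession.

\begin{lemma}\label{lemma:limits}
Let $f$ be a definable function on $B\times(0,\epsilon)$. After shrinking:
\begin{enumerate}
\item $f$ is $C^1$, and $f$ and each of its first partial derivatives is everywhere positive,
everywhere negative, or everywhere zero;
\item as $t\to0$, the function $f(\cdot,t)$ converges uniformly to a continuous function, to
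$+\infty$, or to $-\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a cell decomposition of $B\times(0,\epsilon)$, the lowest cell over an open cell of $B$ has
the form $0<t<\xi(x)$ with $\xi$ continuous and positive, so it contains a shrinking of
$B\times(0,\epsilon)$. This gives (1). Now $f$ is monotone in $t$, so it has a pointwise limit in
$[-\infty,\infty]$. The limit is definable, so after shrinking it is finite and continuous, or
identically $+\infty$, or identically $-\infty$. The convergence is uniform by Dini's theorem.
\end{proof}

The next lemma provides the normal coordinate.

\begin{lemma}\label{lemma:gauge}
Let $b_1,\dots,b_r$ be positive definable functions on $B\times(0,\epsilon)$ that tend to $0$ as
$t\to0$ for each $x$. After shrinking, the $b_j$ are $C^1$, and there is a positive continuous
definable function $V$ on an interval $(0,\eta]$, containing $(0,\epsilon)$ and all values of
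the $b_j$, such that
$$\int_0^\eta\frac{du}{V(u)}=\infty\qquad\text{and}\qquad
\Bigl|\frac{\partial b_j}{\partial x_i}\Bigr|\le V(b_j)\quad\text{for all }i,j.$$
\end{lemma}
\begin{proof}
If $d=0$, take $V(u)=u$. Otherwise, since one of any finite set of definable functions of $u$ is
the largest near $0$, it suffices to treat one function $b$ and one index $i$.

By Lemma~\ref{lemma:limits} we may assume that $b$ is $C^1$, that $\partial b/\partial t>0$, and
that $b\to0$ uniformly. So for some $\eta>0$ the formula
$$m(x,b(x,t))=\Bigl|\frac{\partial b}{\partial x_i}(x,t)\Bigr|$$
determines a definable function $m$ on $B\times(0,\eta]$. Apply Lemma~\ref{lemma:limits} to $m$,
decreasing $\eta$ and then $\epsilon$ so that $\epsilon<\eta$ and $b<\eta$. If $m=0$, take
$V(u)=u$. Otherwise $m$ is positive and monotone in each coordinate of $x$. Let $c$ be the center
of $B$ and put $V(u)=m(c,u)$. The coordinate hyperplanes through $c$ cut $B$ into $2^d$ boxes. On
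one of them, $B^-$, we have $m(x,u)\le V(u)$ for all $u$, and on the opposite one, $B^+$, we have
$m(x,u)\ge V(u)$ for all $u$.

The required inequality holds on $B^-$. Suppose that $W(u)=\int_0^u dv/V(v)$ were finite. Then on
$B^+$ the functions $W(b(\cdot,t))$ would tend to $0$ as $t\to0$, while their derivatives in $x_i$
would have absolute value at least $1$. This contradicts the mean value theorem. So the integral
diverges, and we replace $B$ by $B^-$.
\end{proof}

\begin{notation}
For a nonempty open set $O\subset\R^d$, let $\cC(O)$ be the group of germs along $O\times0$ of
locally definable homeomorphisms between neighborhoods of $O\times 0$ in $O\times[0,\infty)$ that
fix $O\times0$ pointwise.
\end{notation}

\begin{proposition}\label{proposition:collar}
Let $G$ be a finitely generated group with a homomorphism to $\cC(O)$. If the germ of the action
of $G$ is nontrivial at every point of $O\times0$, then $G$ surjects onto $\Z$.
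\end{proposition}
\begin{proof}
Let $S$ be a finite symmetric generating set, and write $g(x,t)=(a_g(x,t),b_g(x,t))$. Choose $B$
and $\epsilon$ so that every $s\in S$ is definable on $B\times[0,\epsilon)$. Applying
Lemma~\ref{lemma:limits} to the $a_s$ and to $\max_s|s(x,t)-(x,t)|$, we may assume that the $a_s$
are $C^1$ and that no point of $B\times(0,\epsilon)$ is fixed by all of $S$. Apply
Lemma~\ref{lemma:gauge} to the $b_s$, and put
$$w(t)=\int_t^\eta\frac{du}{V(u)}.$$
This is a decreasing $C^1$ change of coordinate, with $w\to\infty$ as $t\to0$, and
\begin{equation}\label{equation:lipschitz}
\Bigl|\frac{\partial (w\circ b_s)}{\partial x_i}\Bigr|\le1\qquad\text{for all } s\in S \text{ and all } i.
\end{equation}
In the coordinates $(x,w)$ the displacement of $s$ is $F_s=(a_s-x,\;w\circ b_s-w)$. We have
$\partial/\partial w=-V(t)\,\partial/\partial t$ and $d(w\circ b_s)=-db_s/V(b_s)$. So the partial
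derivatives of $F_s$ with respect to $(x,w)$ are definable functions of $(x,t)$, whether or not
$w$ is definable. Shrink once more, so that Lemma~\ref{lemma:limits} holds for all of them.

\medskip
\emph{Case 1: $w(b_s(x,t))-w(t)\to0$ as $t\to0$, for all $s\in S$ and all $x$ in the interior of $B$.}

Then $F_s\to0$ pointwise as $w\to\infty$. Each partial derivative of each component of $F_s$
converges uniformly, and we claim that the limit is $0$. Otherwise that derivative has constant
sign and is bounded away from $0$, for all large $w$ and all $x$ in some smaller box. Integrating
it along a coordinate segment of fixed length contradicts $F_s\to0$. Thus $Ds\to\Id$ uniformly as
$w\to\infty$.

Now we can run Thurston's argument \cite{Thurston}. Fix $x_0$ in the interior of $B$, and let
$z_k$ be the point with $x=x_0$ and $w=k$. Put $\delta_k=\max_s|sz_k-z_k|$, so that $\delta_k>0$
and $\delta_k\to0$. For $g\in G$ and large $k$ define
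$$u_k(g)=(gz_k-z_k)/\delta_k\in\R^{d+1}.$$
If the sequence $u_k(g)$ is bounded, the mean value inequality on the segment from $z_k$ to
$gz_k$ gives $sgz_k-sz_k=gz_k-z_k+o(\delta_k)$; that is,
$$u_k(sg)=u_k(s)+u_k(g)+o(1).$$
Pass to a subsequence along which $u_k(s)$ converges for every $s\in S$. By induction on word
length $u(g)=\lim u_k(g)$ exists for every $g$, and $u:G\to\R^{d+1}$ is a homomorphism. It is
nonzero because $\max_s|u(s)|=1$.

\medskip
\emph{Case 2: the condition of Case 1 fails for some generator, at some interior point $x_0$ of $B$.}

Let $H$ be the group of germs at $0$ of definable homeomorphisms of $[0,\infty)$. By
o-minimality, comparing values at small $t>0$ gives a total order on $H$, and this order is
invariant on both sides. The set
$$E=\{e\in H : w(e(t))-w(t)\to0\text{ as }t\to0\}$$
is a convex subgroup. For $g\in G$ put $\beta_g(t)=b_g(x_0,t)$. This function is continuous,
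definable, and vanishes only at $0$, so its germ lies in $H$. For $s\in S$ we have
$$\beta_{sg}(t)=b_s\bigl(a_g(x_0,t),\beta_g(t)\bigr),\qquad
\beta_s\beta_g(t)=b_s\bigl(x_0,\beta_g(t)\bigr).$$
Since $a_g(x_0,t)\to x_0$, the estimate \eqref{equation:lipschitz} shows that
$w(\beta_{sg}(t))-w(\beta_s\beta_g(t))\to0$. Hence
\begin{equation}\label{equation:almost}
\beta_{sg}\in E\beta_s\beta_g.
\end{equation}
Let $\gamma$ be the largest of the germs $\beta_s^{\pm1}$ with $s\in S$. By assumption some
$\beta_s$ lies outside $E$, so $\gamma\notin E$. Take $C$ and $\tau$ from
Lemma~\ref{lemma:holder}; then $E\subset\ker\tau$. By \eqref{equation:almost} and induction,
every $\beta_g$ lies in $C$ and $g\mapsto\tau(\beta_g)$ is a homomorphism from $G$ to $\R$. It
takes the value $\pm1$ on some generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:LI}]
Let $G$ be a nontrivial finitely generated subgroup, and let $\Phi$ be the frontier of
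$\fix(G)$. Both $\fix(G)$ and $\Phi$ are closed, and definable near each of their points. Since
$\Phi$ is nowhere dense, it has dimension at most $n-1$. In fact its dimension is $n-1$. Indeed,
if $\fix(G)$ has empty interior then $\Phi$ contains $K$; and otherwise $\Phi$ disconnects $M$,
which a closed set of dimension at most $n-2$ cannot do.

Decompose $\Phi$ into cells in a chart, and choose a point of an $(n-1)$-cell which is not in the
closure of any other cell. Near this point $\Phi$ is the graph of a continuous definable function
over a coordinate hyperplane. After a definable shear we obtain coordinates
$O\times(-\epsilon,\epsilon)$, with $O$ connected, in which $\Phi=O\times0$. Each of the two sides
of $O\times 0$ is contained in $\fix(G)$ or disjoint from it, and at least one, say $t>0$, is disjoint.

No $g\in G$ exchanges the sides near a point of $O\times 0$, since otherwise the straight line
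homotopy from $g$ to the reflection in $O\times 0$ would show that $g$ has local degree $-1$. So we
get a homomorphism $G\to\cC(O)$ which is nontrivial at every point, and
Proposition~\ref{proposition:collar} applies.
\end{proof}

\subsection{Structures which are not tame}

\begin{theorem}\label{theorem:converse}
Suppose $\cR$ is not tame. Let $M$ be an oriented $\cR$-manifold of dimension $n\ge1$, and let
$K$ be a proper closed subset. Then $\Def_+(M,K)$ is not locally indicable.
\end{theorem}
\begin{proof}
There is a definable open set $U$ with infinitely many components, and we may assume
$U\subset(0,1)$. Only finitely many components are longer than a given positive number. So the
reciprocals of their lengths form an infinite, closed, discrete, definable set
$D\subset[1,\infty)$. Let $\psi:\R\to\R$ be an increasing homeomorphism which takes $\Z$ onto
$D\cup-D$ and is affine between consecutive integers. The successor map $\sigma$ of $D\cup-D$ is
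definable.

Let $f$ be an increasing PL homeomorphism of $\R$ commuting with the unit translation $z$. We
claim that $\psi f\psi^{-1}$ is definable. Write $y=(1-u)e+u\,\sigma(e)$ with $e\in D\cup-D$ and
$0\le u<1$; then $e$ and $u$ are definable functions of $y$. Write $f(u)=j+v$ with $j\in\Z$ and
$0\le v<1$; then $j$ and $v$ are semialgebraic in $u$, and $j$ takes finitely many values. The
claim follows from the formula
$$\psi f\psi^{-1}(y)=(1-v)\,\sigma^j(e)+v\,\sigma^{j+1}(e).$$

Thus the group $\widetilde T$ of all lifts to $\R$ of elements of Thompson's group $T$ acts
faithfully and definably on $\R$, and hence on $(I,\partial I)$. A homeomorphism $f$ of $I$
fixing the endpoints induces the map
$$(y,v)\mapsto\Bigl((1-\|v\|)\,f\Bigl(\frac{y}{1-\|v\|}\Bigr),\,v\Bigr)$$
of the region $|y|+\|v\|<1$ in $I\times I^{n-1}$, where $\|\cdot\|$ is the sup norm. Place $I^n$
in a chart disjoint from $K$ and extend by the identity. This embeds $\widetilde T$ in $\Def_+(M,K)$.

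The group $T$ is finitely generated, infinite and simple, and has torsion \cite{CFP}. So
$\widetilde T$ is finitely generated. Suppose $\phi:\widetilde T\to\Z$ is onto. As $T$ is perfect,
$\phi(z)\ne0$. Then $\ker\phi$ maps isomorphically to a subgroup of finite index in $T$, which
must be $T$ itself. This is absurd, because $\widetilde T$ is torsion-free.
\end{proof}

\subsection{Distortion}

Let $|\cdot|$ denote word length in a finitely generated group. By \cite[\S~3.7]{CR}, each
nontrivial element $g$ of a finitely generated subgroup of $\PL(I^n,\partial I^n)$ satisfies
$|g^k|\ge c\log k$ for some $c>0$ and all large $k$. We say that $g$ is \emph{exponentially
distorted} if $|g^k|=O(\log k)$ in some such subgroup. The lower bound shows that
Theorem~\ref{theorem:LI} applies to abstract groups which the PL theorem does not reach.

\begin{example}
The semialgebraic homeomorphisms $a(u)=u+1$, $b(u)=2u$ and $c(u)=u|u|$ of $\R$ generate a group
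which acts semialgebraically on $(I,\partial I)$, and so on every cube. They satisfy the relations
$bab^{-1}=a^2$ and $cbc^{-1}=b^2$ of \cite[Ex.~3.7.7]{CR}. Hence $|a^{2^{2^k}}|\le 4k+3$, and this
group embeds in no $\PL(I^n,\partial I^n)$.
\end{example}

The lower bound is attained as soon as $n\ge 2$.

\begin{theorem}[Distortion]\label{theorem:distortion}
For every $n\ge 2$ the group $\PL(I^n,\partial I^n)$ contains a copy of the affine group
$\R\rtimes\R^+$. In particular it contains an exponentially distorted element of infinite order.
\end{theorem}
\begin{proof}
By the suspension homomorphism \cite[Lem.~3.4.3]{CR} we may take $n=2$. Let $A$ be the quotient of
$(\R\times[0,\infty))-\{0\}$ by the dilation $v\mapsto2v$; this is half of the classical Hopf
torus. It is a compact annulus with an atlas whose transition maps are linear, so there is a PL
embedding of $A$ in the interior of $I^2$. The matrices
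$$\begin{pmatrix}1&\alpha\\0&\lambda\end{pmatrix},\qquad \alpha\in\R,\ \lambda>0,$$
form a copy of $\R\rtimes\R^+$. They commute with the dilation, preserve the half-plane, and fix
its boundary pointwise. So they act on $A$ by locally linear homeomorphisms fixing $\partial A$,
and these are PL because $A$ is compact. The action is faithful, as one sees near a point of
$\partial A$. Extend it by the identity to $I^2$.

The elements $g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$h=\left(\begin{smallmatrix}1&0\\0&1/2\end{smallmatrix}\right)$ satisfy $hgh^{-1}=g^2$. Expanding
$k$ in base $2$ gives $|g^k|=O(\log k)$ in $\langle g,h\rangle$.
\end{proof}

\begin{remark}
It is asserted in \cite[Prop.~3.7.11]{CR} that the $k$th power of a nontrivial element of
$\PL(I^2,\partial I^2)$ is not linear on any subdivision into fewer than $k$ triangles. The
element $g$ above is a counterexample. Fix a triangulation of $A$ on whose triangles the embedding
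is affine, and lift it to the half-plane. The matrix $g^k$ changes norms by a factor of at most
$k+1$, so the image of each triangle meets $O(\log k)$ triangles. Thus $A$ is cut into
$O(\log k)$ convex polygons, each with at most six sides, on which $g^k$ is affine. The lower
bound for $|g^k|$ quoted above does not depend on that proposition.
\end{remark}

\section{Fixed sets of codimension 2}\label{section:circular}

\subsection{Pages}

\begin{theorem}[Circularly orderable]\label{theorem:CO}
Let $\cR$ be tame, let $M$ be a connected oriented $\cR$-manifold of dimension $n\ge 2$, and let
$K$ contain an $(n-2)$-cell. Then $\Def_+(M,K)$ is circularly orderable.
\end{theorem}

A definable homeomorphism fixing $K$ does not in general act on a circle of normal directions.
We use germs of hypersurfaces bounded by $K$ in their place.

Let $G$ be a finitely generated subgroup of $\Def_+(M,K)$, and put $d=n-2$. By cell decomposition
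and a definable shear, there is a chart $O\times D\subset\R^d\times\R^2$, with $D$ a disk centered
at $0$, in which the \emph{axis} $O\times0$ lies in $K$. Off the axis we use polar coordinates
$(x,r,\theta)$, with $\theta$ in the unit circle. A \emph{page at $x_0\in O$} is the germ at
$(x_0,0)$ of the graph of a continuous definable function $\theta(x,r)$ on $B\times(0,\epsilon)$,
where $x_0$ is interior to the box $B$. Let $P$ be the subset of the chart on which $\theta$ takes
one fixed value.

\begin{lemma}\label{lemma:pages}
There is a point $x_0\in O$ such that the germs at $(x_0,0)$ of the sets $gP$, for $g\in G$, are
pages, and any two of them are equal or disjoint.
\end{lemma}
\begin{proof}
Fix $g$ and a box $B\subset O$. Near $B\times0$ the set $gP$ is definable, has dimension $n-1$,
and misses the axis. By cell decomposition, after shrinking, its part over $B\times(0,\epsilon)$
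is a disjoint union of finitely many graphs of continuous functions $\theta(x,r)$. Each graph is
open and closed in the union, and accumulates at every point of $B\times 0$. But every point of
the axis has arbitrarily small neighborhoods meeting $P$ in a nonempty connected set, and so the
same is true of $gP$. Hence there is exactly one graph.

Given two such graphs, apply Lemma~\ref{lemma:limits} to the distance between the two functions.
After shrinking, the graphs are equal or disjoint. So each of our countably many requirements on
$x_0$ holds on a dense open subset of $O$, and Baire's theorem finishes the proof.
\end{proof}

Let $\mathcal P$ be the $G$-orbit of the germ of $P$ at this point. It is circularly ordered by
the values of $\theta$.

\begin{lemma}\label{lemma:invariant}
The action of $G$ on $\mathcal P$ preserves the circular order.
\end{lemma}
\begin{proof}
Write $g(x,v)=(a(x,v),b(x,v))$ with $v\in\R^2$. Near $(x_0,0)$, the function $b$ vanishes exactly
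on the axis, where $a=x$. Deform $a$ linearly to $x$, and then $b(x,v)$ to $b(x_0,v)$. Throughout
this homotopy no other point is sent to $(x_0,0)$. So the winding number of $b(x_0,\cdot)$ around
$0$ is the local degree of $g$, which is $1$.

Pass to the cover of the complement of the axis on which $\theta$ is real valued, and let $z$ be
the positive generator of the deck group. We have shown that each lift $\tilde g$ of the germ of
$g$ commutes with $z$. The lifts of the pages in $\mathcal P$ are totally ordered by $\theta$.
Each lift $Q$ divides the cover into two connected sides, and the upper side is the one containing
$zQ$. This description is preserved by $\tilde g$. So $\tilde g$ preserves the total order, and
$g$ preserves the circular order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:CO}]
By Lemmas~\ref{lemma:orders} and \ref{lemma:invariant}, it suffices to show that the stabilizer in
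$G$ of the germ of $P$ is locally indicable. Let $H$ be a nontrivial finitely generated subgroup
of it. The generators of $H$ preserve $P$ in a common neighborhood of $(x_0,0)$, so restriction to
the closure of $P$ defines a homomorphism $H\to\cC(O')$ for some neighborhood $O'$ of $x_0$. If
the germ of this action is nontrivial at every point, $H$ surjects onto $\Z$ by
Proposition~\ref{proposition:collar}. If not, $\fix(H)$ contains an $(n-1)$-cell, and $H$ surjects
onto $\Z$ by Theorem~\ref{theorem:LI}.
\end{proof}

\section{Groups of Lipschitz homeomorphisms}\label{section:lipschitz}

Most of this section is spent on the following theorem. The application to cubes is given in
\S~\ref{subsection:cubes}.

\begin{theorem}[Closed manifolds]\label{theorem:closed}
Let $N$ be a closed connected PL (resp.\ smooth) manifold of dimension at least $2$. The group of
PL homeomorphisms (resp.\ $C^\infty$ diffeomorphisms) of $N$ isotopic to the identity is neither
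left orderable nor circularly orderable.
\end{theorem}

\subsection{Local subgroups}

We treat the two categories together. A \emph{ball} is the interior of an embedded closed ball of
full dimension. For a ball $B$, let $\Gamma_B$ be the group of maps which are isotopic to the
identity by an isotopy with compact support in $B$. We use three standard facts.
\begin{enumerate}
\item[(A)] $\Gamma_B$ is transitive on $B$, and can move any compact subset of $B$ into any
nonempty open subset of $B$.
\item[(B)] Given an open cover of $B$, the group $\Gamma_B$ is generated by the groups
$\Gamma_{B'}$, where $B'$ runs over the balls contained in members of the cover. This is the
fragmentation lemma; see \cite{HZ} and \cite[Ch.~2]{Banyaga}.
\item[(C)] There are a ball $B'\supset\overline B$ and $\gamma\in\Gamma_{B'}$ such that
$\gamma B\cap B=\emptyset$ and $\gamma^2$ is the identity on $B$. To see this, take an element
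which acts on a coordinate cube as a rotation through $\pi$, and conjugate it using (A).
\end{enumerate}

For an open set $U\subset N$, let $G_U$ be the group generated by the commutator subgroups
$[\Gamma_B,\Gamma_B]$ over all balls $B\subset U$. Its elements have compact support in $U$. The
proof of the next lemma uses the commutator tricks familiar from simplicity theorems such as
\cite{Epstein}.

\begin{lemma}\label{lemma:local}\leavevmode
\begin{enumerate}
\item If $\gamma\in\Gamma_B$, and $C\subset N$ is a closed set not containing $B$, then some
element of $G_B$ agrees with $\gamma$ on $C$.
\item $G_U$ is perfect, and is transitive on $U$ if $U$ is connected.
\item If $U$ is the union of open sets $U_i$, then the $G_{U_i}$ generate $G_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use $[\gamma,k]$, where $k\in\Gamma_B$ moves the support of $\gamma$ into $B-C$.

(2) Let $g,h\in\Gamma_B$ be supported in the compact set $C\subset B$. Choose
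$k_1,k_2\in\Gamma_B$ so that $C$, $k_1C$ and $k_2C$ are disjoint. Then
$[g,h]=[[g,k_1],[h,k_2]]$, so $G_U$ is perfect. By (A) and (1), the orbits of $G_U$ in $U$ are open.

(3) Let $H$ be the group generated by the $G_{U_i}$. Let $g,h\in\Gamma_B$ with $B\subset U$, and
let $C\subset B$ be a compact set supporting isotopies of both. Choose a ball $B_0$ contained in
some $B\cap U_i$, and $\gamma\in\Gamma_B$ with $\gamma C\subset B_0$. By (B) we can write
$\gamma=\gamma_m\cdots\gamma_1$, where $\gamma_j\in\Gamma_{B_j}$ and each $B_j$ lies in some
$U_i$. Put $C_0=C$ and $C_j=\gamma_jC_{j-1}$. If $B_j\subset C_{j-1}$ then $C_j=C_{j-1}$.
Otherwise, by (1), an element of $G_{B_j}$ takes $C_{j-1}$ to $C_j$. So $kC\subset B_0$ for some
$k\in H$. Then $k[g,h]k^{-1}\in G_{B_0}\subset H$, and therefore $[g,h]\in H$.
\end{proof}

To deal with circular orders, we fix a central extension of $G_N$ and let it act on $N$ through
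$G_N$. Let $\hG_U$ be the commutator subgroup of the preimage of $G_U$. Commutators do not depend
on the choice of lifts, so $\hG_U$ is the unique perfect subgroup mapping onto $G_U$. We write
$\hG=\hG_N$.

By uniqueness, $g\hG_Ug^{-1}=\hG_{gU}$, and all of Lemma~\ref{lemma:local} holds for the groups
$\hG_U$. Moreover, an element $g$ which acts as the identity on $U$ centralizes $\hG_U$, because
$h\mapsto[g,h]$ is a homomorphism from this perfect group to the center. In particular $\hG_U$
and $\hG_V$ commute when $U$ and $V$ are disjoint.

\subsection{Actions on ordered sets}

Suppose, for a contradiction, that $\hG$ is left ordered. Let $\Omega$ be its Dedekind completion,
with no endpoints added, and give $\Omega$ the order topology. Closed bounded intervals in $\Omega$
are compact. The group $\hG$ acts on $\Omega$ by order-preserving homeomorphisms with no common
fixed point.

The first lemma uses elements conjugate to their inverses, as in \cite{Hyde}, and the vanishing of
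quasimorphisms in the presence of commuting conjugates, as in \cite{Kotschick}.

\begin{lemma}\label{lemma:bounded}
For every ball $B$, all orbits of $\hG_B$ in $\Omega$ are bounded.
\end{lemma}
\begin{proof}
By (C) and Lemma~\ref{lemma:local}(1), there is $b\in\hG$ such that $bB\cap B=\emptyset$ and $b^2$
is the identity on $B$. So $z=b^2$ and $b\hG_Bb^{-1}$ both commute with $\hG_B$. For $g\in\hG_B$
put $c_g=[g,b]$. Then
$$bc_gb^{-1}=c_g^{-1}\qquad\text{and}\qquad c_gc_hc_{hg}^{-1}=[g,h].$$
If $b$ fixes $y\in\Omega$, the first identity shows that $c_g$ and $c_g^{-1}$ move $y$ in the same
direction, so that $c_gy=y$. By the second identity and perfectness, $\hG_B$ fixes $y$.

Now let $x$ be a point moved by $b$; replacing $b$ by its inverse, we may assume $bx>x$. Let $J$
be the convex hull of the $b$-orbit of $x$. Any endpoint of $J$ in $\Omega$ is fixed by $b$, and so
by $\hG_B$. Hence $\hG_B$ preserves $J$, and Lemma~\ref{lemma:translation} gives a translation
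number $\tau$ on $\hG_B$ relative to $z$.

Any two elements $g,h\in\hG_B$ lie in $\hG_V$ for some $V$ with compact closure in $B$. Given $m$,
choose $k_1,\dots,k_m\in\hG_B$ so that the sets $k_iV$ are disjoint. The map
$f\mapsto f^*=\prod_ik_ifk_i^{-1}$ is a homomorphism on $\hG_V$, and $\tau(f^*)=m\tau(f)$. So
$$m\,|\tau(gh)-\tau(g)-\tau(h)|=|\tau(g^*h^*)-\tau(g^*)-\tau(h^*)|$$
is bounded independently of $m$. Thus $\tau$ is a homomorphism on a perfect group, and vanishes.
It follows that $\hG_Bx\subset[z^{-1}x,zx]$.
\end{proof}

Next we match points of $\Omega$ with points of $N$ by means of fixed sets of local subgroups, an
idea used for actions on the line in \cite{CM}. Put
$$X=\{(y,p)\in\Omega\times N : \hG_{N-p}\text{ fixes }y\}.$$
This set is $\hG$-invariant. It is also closed, since each element of $\hG_{N-p}$ lies in
$\hG_{N-C}$ for some closed neighborhood $C$ of $p$. The following lemma is where the compactness
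of $N$ is essential.

\begin{lemma}\label{lemma:nonempty}
The set $X$ is nonempty.
\end{lemma}
\begin{proof}
Fix $x\in\Omega$. For a ball $B$, let $J_B$ be the convex hull of $\hG_Bx$, which is bounded by
Lemma~\ref{lemma:bounded}. Let $\mathcal U$ be a finite cover of $N$ by balls, and choose
$W\in\mathcal U$ with $J_W$ maximal under inclusion.

Let $B\in\mathcal U$ and $g\in\hG_{B-\overline W}$. As $g$ commutes with $\hG_W$, it permutes the
convex hulls of the $\hG_W$-orbits, and these partition $\Omega$. If $gJ_W\ne J_W$, then $gx$ and
$g^{-1}x$ lie outside $J_W$ and on opposite sides of it, so $J_B$ strictly contains $J_W$. This is
impossible, so $gJ_W=J_W$. By Lemma~\ref{lemma:local}(3), the whole group $\hG_{N-\overline W}$
preserves $J_W$, and hence fixes $\sup J_W$.

Apply this to a sequence of finite covers $\mathcal U_k$ with mesh tending to $0$, each refining
$\mathcal U_1$. We get balls $W_k$ and points $y_k=\sup J_{W_k}$, and the $y_k$ all lie between $x$
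and $\max_{B\in\mathcal U_1}\sup J_B$. Choose $p_k\in W_k$, and let $(y,p)$ be a cluster point of
the sequence $(y_k,p_k)$. Each $g\in\hG_{N-p}$ fixes $y_k$ whenever $k$ is large and $p_k$ is close
enough to $p$. So $g$ fixes $y$, and $(y,p)\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:closed}]
By Lemma~\ref{lemma:orders}, it is enough to show that no central extension of $G_N$ is LO, so we
continue with the assumption above.

If $p\ne q$ then $\hG_{N-p}$ and $\hG_{N-q}$ generate $\hG$, and so have no common fixed point.
Thus $X$ is the graph of an equivariant map $\pi:Y\to N$, for some nonempty invariant set
$Y\subset\Omega$. Because $X$ is closed and $N$ is compact, $Y$ is closed and $\pi$ is continuous.
By transitivity, $\pi$ is onto.

Choose $y_0<y_1$ in $Y$ with distinct images, and put $p=\pi(y_0)$. Replace $y_0$ by the largest
point of $[y_0,y_1]\cap\pi^{-1}(p)$, so that $\pi$ omits the value $p$ on $Y'=Y\cap(y_0,y_1]$. The
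set $Y'$ has no least element. For such an element would be the successor of $y_0$ in $Y$; it
would therefore be fixed by $\hG_{N-p}$, and have image $p$. Since $Y$ is closed, $Y'$ accumulates
at $y_0$.

By continuity there is $y_2\in Y'$ such that $Z=\pi(Y\cap[y_0,y_2])$ is not all of $N$. Put
$q=\pi(y_2)$. Points of $Y'$ close to $y_0$ have images different from both $p$ and $q$, so $Z$
meets $N-\{p,q\}$. The group $\hG_{N-\{p,q\}}$ fixes $y_0$ and $y_2$, so it preserves $Z$. But it
is transitive on $N-\{p,q\}$, which is connected because $\dim N\ge2$. Hence $Z=N$, a contradiction.
\end{proof}

\subsection{Cubes}\label{subsection:cubes}

\begin{theorem}[Lipschitz non-orderable]\label{theorem:lip}
For every $n\ge 2$ the group of bi-Lipschitz homeomorphisms of $I^n$ fixing $\partial I^n$
pointwise is neither left orderable nor circularly orderable.
\end{theorem}
\begin{proof}
Let $N=\mathbb H^n/\Lambda$ be a closed hyperbolic manifold; these exist in every dimension
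\cite{Borel}. If $g$ is a diffeomorphism of $N$ isotopic to the identity, lifting an isotopy gives
a lift $\tilde g$ which commutes with $\Lambda$. There is only one such lift, since $\Lambda$ has
trivial center. So $g\mapsto\tilde g$ is an injective homomorphism. By compactness of $N$, there
are constants $R$ and $L$ such that $\tilde g$ moves points a hyperbolic distance at most $R$, and
its derivative has hyperbolic norm at most $L$.

Identify $\mathbb H^n$ with the open unit ball in $I^n$, with the metric $2|dz|/(1-|z|^2)$. The
function $\log(1-|z|^2)$ is $1$-Lipschitz for this metric. So in Euclidean terms
$$\|D\tilde g\|\le Le^R\qquad\text{and}\qquad|\tilde g(z)-z|\le Re^R(1-|z|^2).$$
Hence $\tilde g$ extends by the identity to a Lipschitz map of $I^n$, and so does its inverse. We
have embedded the group of Theorem~\ref{theorem:closed} in the group in question.
\end{proof}

The maps in this proof are $C^\infty$ on the open unit ball and are the identity on its boundary.
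So the $C^1$ theorem \cite[Thm.~4.2.1]{CR} fails on the closed ball if continuity of the derivative
up to the boundary is weakened to boundedness. Since orderability is detected by finitely generated
subgroups, there are finitely generated counterexamples, though our argument does not exhibit one.

Theorem~\ref{theorem:closed} concerns the empty fixed set. We have not settled the corresponding
problem for nonempty fixed sets of high codimension.

\begin{question}
Let $M$ be a closed oriented PL manifold, and $K$ a nonempty submanifold of codimension at least
$3$. Can $\PL_+(M,K)$ be circularly orderable?
\end{question}

\end{document}
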